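\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\makeatletter \@addtoreset{equation}{section} \makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\renewcommand{\theenumi}{\textup{(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\ca}{\operatorname{ca}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{case}[equation]{}

\title{Smooth lattice polytopes of large volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

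\begin{document}
\begin{abstract}
We find the order of growth in the Hensley--Lagarias--Ziegler problem for smooth lattice polytopes. In particular, the largest volume of a smooth $d$-dimensional polytope with $k\ge 1$ interior lattice points is $k\exp(\Theta(d^2))$, whereas for arbitrary lattice polytopes it is doubly exponential in $d$.
\end{abstract}
\maketitle

\section{Introduction}
A \textit{lattice polytope} $P$ is the convex hull of finitely many points of a lattice $M\simeq\ZZ^d$. We always assume that $\dim P=d$, and we denote by $\Vol(P)$ the volume normalized so that a unimodular simplex has volume one. If $(X,L)$ is the polarized toric variety of $P$, then $\Vol(P)=L^d$, and the number of interior lattice points of $P$ is $h^0(X,K_X+L)$ (see \cite{CLS}). For a positive integer $l$ put
\[
I_l(P):=\Int(P)\cap lM .
\]
Hensley \cite{Hensley} proved that $\Vol(P)$ is bounded in terms of $d$ and $|I_1(P)|$, provided that $I_1(P)\neq\varnothing$. Lagarias and Ziegler \cite{LZ} extended this to all $l$. Such bounds are closely tied to the \textit{coefficient of asymmetry} of an interior point $y$,
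\[
\ca(P,y):=\min\{\lambda>0 \mid y-P\subset \lambda(P-y)\}.
\]

\begin{theorem}[{\cite{Pikhurko}}]
\label{th-Pikhurko}
Let $P$ be a lattice polytope with $k:=|I_l(P)|\ge 1$. Then $\ca(P,y)\le 8d\,(8l+7)^{2^{2d+1}}$ for some $y\in I_l(P)$. Moreover, $\Vol(P)/k$ is bounded in terms of $d$ and $l$.
\end{theorem}

Doubly exponential growth in $d$ cannot be avoided, either for the asymmetry or for the volume \cite{ZPW}, \cite{LZ}. Sharp volume bounds were obtained for simplices with one interior lattice point in \cite{AKN} and for reflexive polytopes in \cite{BKN}.

The toric varieties in the extremal examples are very singular. Recall that $P$ is \textit{smooth} (or Delzant) if $X$ is nonsingular, that is, the primitive normals of the facets through each vertex form a basis of the dual lattice. We ask how large a smooth polytope with given $|I_l(P)|$ can be. Smooth polytopes with a given \textit{total} number of lattice points were studied in \cite{Bogart}. When only the interior points are counted, we know of no earlier singly exponential bound outside the reflexive case. In that case one has the following.

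\begin{theorem}[{\cite{Debarre}}, {\cite{Casagrande}}]
\label{th-Debarre}
Let $X$ be a toric Fano manifold of dimension $d$ and Picard number $\rho\ge 2$. Then $(-K_X)^d\le d!\,d^{\rho d}$ and $\rho\le 2d$.
\end{theorem}

This gives a bound $\exp(O(d^2\log d))$. It depends on the fact that all facets lie at lattice distance one from the interior point. In the general problem neither these distances nor the number of facets are prescribed.

We measure the singularities of a lattice polytope by the number
\[
\mu(P):=\max_w\ \Vol\bigl(\conv(\{0\}\cup\{v_F\mid F\ni w\})\bigr).
\]
Here $w$ runs through the vertices of $P$, and $v_F$ is the primitive inner normal of a facet $F$. Thus $\mu(P)=1$ if and only if $P$ is smooth. If $P$ is simple, then $\mu(P)$ is the largest order of a local group of the orbifold $X$. Our main result is as follows.

\begin{theorem}
\label{main}
Let $P$ be a lattice polytope of dimension $d$. Put $\mu:=\mu(P)$ and assume that $k:=|I_l(P)|\ge 1$.
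\begin{enumerate}
\item\label{main-ca}
There is a point $y\in I_l(P)$ with $\ca(P,y)+1\le 3(d+1)^2\,\mu\,(11\,l)^d$.
\item\label{main-vol}
$\Vol(P)\le k\,\mu^d\,(2^{10}\,l)^{d(d+1)/2}$.
\end{enumerate}
In the opposite direction, the following holds.
\begin{enumerate}
\setcounter{enumi}{2}
\item\label{main-ex-l}
For all $d,k,l\ge 1$ there is a smooth $P$ with $|I_l(P)|=k$ and $\Vol(P)\ge k\,l^{d(d+1)/2}$. For $k=1$ the point $y\in I_l(P)$ satisfies $\ca(P,y)+1\ge l^d$.
\item\label{main-ex-1}
For all $d\ge 6$ and $k\ge 1$ there is a smooth $P$ with $|I_1(P)|=k$ and $\Vol(P)\ge k\,3^{d^2/6}$. For $k=1$ the point $y\in I_1(P)$ satisfies $\ca(P,y)+1\ge 3^{d/3-1}$.
\end{enumerate}
\end{theorem}

Hence, in each fixed dimension, the largest volume of a smooth polytope with $|I_l(P)|=k$ has the exact order $k\,l^{d(d+1)/2}$. Uniformly in $k$, $l$ and $d\ge 6$, it equals $k\exp(\Theta(d^2\log(l+1)))$. The linear dependence on $\mu$ in \ref{main-ca} is also optimal (Remark \ref{rem-Sylvester}). We do not determine the best constants in place of $11$ and $2^{10}$, and the method is confined to toric varieties.

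\begin{corollary}
\label{cor-Fano}
Let $X$ be a smooth projective toric variety of dimension $d$. Let $B$ be an invariant $\QQ$-divisor with coefficients in $[0,1)\cap\frac1l\ZZ$ such that $-(K_X+B)$ is ample. Then
\[
\bigl(-(K_X+B)\bigr)^d\le 2^{5d(d+1)}\,l^{d(d-1)/2},
\]
and the exponent of $l$ is optimal. For $d\ge 6$ the largest degree of a toric Fano manifold lies between $3^{d^2/6}$ and $2^{5d(d+1)}$.
\end{corollary}

For comparison, the optimal exponent of $1/\epsilon$ in the degree bound for singular $\epsilon$-lc Fano varieties is $2^d-d-1$, even in the toric case \cite{BDY}.

The proof goes as follows. First we bound the normalized volume of the polar body of $P$ by $4^d\mu$, the polar being taken at a vertex of the adjoint polytope. To do this we translate the polar body by a suitable sum of facet normals. The integrality of the vertices of $P$ then limits the number of normal cones that contribute. This is the key step, and the only one in which the singularities are used. Next we choose the vertex according to a given interior lattice point and apply the reverse Santal\'o inequality. This yields a centrally symmetric body around the point which lies in $P$, has no other interior lattice points, and has volume at least $(\pi/16)^d/\mu$. The box principle then moves the point deep into $P$, much as in \cite{Hensley}, \cite{LZ}, \cite{Pikhurko}. Doing the same modulo the subspaces given by the successive minima of $P-P$, we get the exact exponent of $l$. The examples are constructed in the last section.

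\section{Preliminaries, gauges and their integrals}
\subsection*{Notation}
We denote by $N$ the lattice dual to $M$. The Lebesgue measures $\vol$ on $M_\RR$ and $N_\RR$ are normalized so that $M$ and $N$ have covolume one. Thus $\Vol=d!\vol$. For a facet $F$ of $P$,
\[
\ell_F(x):=\langle v_F,x\rangle-\min_{p\in P}\langle v_F,p\rangle
\]
is the lattice distance from $x$ to $F$. It takes integer values on $M$. The inclusion $y-P\subset\lambda(P-y)$ means that $\ell_F(y)+(\ell_F(y)-\ell_F(p))/\lambda\ge 0$ for all $F$ and all $p\in P$. Therefore
\begin{equation}
\label{eq-ca}
\ca(P,y)+1=\max_F\ \max_{p\in P}\ \ell_F(p)/\ell_F(y).
\end{equation}
The \textit{adjoint polytope}
\[
P^{(1)}:=\{x\in M_\RR\mid \ell_F(x)\ge 1\ \text{for all } F\}
\]
contains all interior lattice points of $P$. Its vertices need not be integral, and its dimension can be less than $d$.

\begin{case}
\label{classical}
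\textbf{Three classical facts} (see \cite{Gruber}, \cite{Schneider}).
If $g$ is the centroid of $P$, then $g-P\subset d(P-g)$. Hence
\begin{equation}
\label{eq-centroid}
P-P\subset (d+1)(P-g).
\end{equation}
By the Brunn--Minkowski inequality, $\vol(P-P)\ge 2^d\vol(P)$. Finally, let $\lambda_1\le\dots\le\lambda_d$ be the successive minima of $P-P$ with respect to $lM$. Minkowski's second theorem says that $\lambda_1\cdots\lambda_d\vol(P-P)\le 2^dl^d$. So
\begin{equation}
\label{eq-Minkowski}
\vol(P)\le \frac{l^d}{\lambda_1\cdots\lambda_d}.
\end{equation}
\end{case}

We also need the reverse Santal\'o inequality of Bourgain and Milman, with the constant found by Kuperberg.

\begin{theorem}[{\cite{BM}}, {\cite{Kuperberg}}]
\label{th-Kuperberg}
Let $D\subset N_\RR$ be a convex body with $D=-D$, and let $D^\circ\subset M_\RR$ be its polar body. Then $\vol(D)\vol(D^\circ)\ge \pi^d/d!$.
\end{theorem}

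\begin{case}
\textbf{Gauges.}
A \textit{gauge} is a convex function $f\colon N_\RR\to\RR$ which is positively homogeneous of degree one and positive outside the origin. Every gauge is subadditive. For a closed convex cone $\sigma\subset N_\RR$ and $t>0$, integration over the level sets of $f$ gives
\begin{equation}
\label{eq-integral}
\int_\sigma e^{-tf(\xi)}\,d\xi=t^{-d}\,\Vol\bigl(\sigma\cap\{f\le 1\}\bigr).
\end{equation}
We put
\[
\Phi(f):=\int_{N_\RR}e^{-f(\xi)}\,d\xi=\Vol\{f\le 1\}.
\]
For two gauges $f_1$ and $f_2$ define
\[
(f_1\ominus f_2)(\xi):=\min_{\eta\in N_\RR}\bigl(f_1(\eta)+f_2(\eta-\xi)\bigr).
\]
This is again a gauge. Taking $\eta=\xi$ and $\eta=0$ we get
\begin{equation}
\label{eq-ominus}
(f_1\ominus f_2)(\xi)\le f_1(\xi),\qquad (f_1\ominus f_2)(\xi)\le f_2(-\xi).
\end{equation}
The gauge $f\ominus f$ is even, so it is a norm.
\end{case}

The next lemma is a form of the Rogers--Shephard inequality. We include its short proof.

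\begin{lemma}[cf.\ {\cite{RS}}, {\cite{AGJV}}]
\label{lemma-RS}
For any gauges $f_1$ and $f_2$,
\[
\Phi(f_1\ominus f_2)\,\Phi(f_1+f_2)\le \Phi(f_1)\,\Phi(f_2).
\]
In particular, $\Phi(f\ominus f)\le 2^d\,\Phi(f)$.
\end{lemma}

\begin{proof}
Put $h:=f_1\ominus f_2$. Fix $\xi$ and choose $\eta_0$ with $h(\xi)=f_1(\eta_0)+f_2(\eta_0-\xi)$. By subadditivity, for every $\zeta\in N_\RR$ we have
\[
f_1(\eta_0+\zeta)+f_2(\eta_0+\zeta-\xi)\le h(\xi)+f_1(\zeta)+f_2(\zeta).
\]
Hence
\[
\int e^{-f_1(\eta)-f_2(\eta-\xi)}\,d\eta\ \ge\ e^{-h(\xi)}\,\Phi(f_1+f_2).
\]
Integrating over $\xi$ gives the first assertion. The second follows because $\Phi(2f)=2^{-d}\Phi(f)$.
\end{proof}

\begin{case}
\textbf{The gauge of an interior point.}
For $x\in\Int(P)$ put
\[
a_x(\xi):=\max_{p\in P}\langle\xi,x-p\rangle .
\]
This is a gauge, and $\{a_x\le 1\}$ is the polar body of $x-P$. From the definition,
\begin{equation}
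\label{eq-a}
a_x(v_F)=\ell_F(x),\qquad a_x(\xi)=a_y(\xi)+\langle\xi,x-y\rangle .
\end{equation}
For a vertex $w$ of $P$, let $\sigma_w\subset N_\RR$ be the cone generated by the vectors $v_F$ with $F\ni w$. These cones cover $N_\RR$, and
\begin{equation}
\label{eq-a-linear}
a_x(\xi)=\langle \xi,x-w\rangle\qquad\text{for }\xi\in\sigma_w .
\end{equation}
\end{case}

\section{Polar volume at a vertex of the adjoint polytope}
In this and the next two sections $P$ is a lattice polytope of dimension $d$, and $\mu:=\mu(P)$.

\begin{proposition}
\label{prop-polar}
If $x$ is a vertex of $P^{(1)}$, then $\Phi(a_x)\le 4^d\mu$.
\end{proposition}

\begin{proof}
Since $x$ is a vertex of $P^{(1)}$, there are facets $F_1,\dots,F_d$ of $P$ with linearly independent normals such that $\ell_{F_i}(x)=1$ for all $i$. (These facets need not have a common point.) Put
\[
\xi_0:=v_{F_1}+\dots+v_{F_d}.
\]
For a vertex $w$ of $P$, let $c(w):=(\ell_{F_1}(w),\dots,\ell_{F_d}(w))$, and let $|c(w)|$ be the sum of its entries. We have $c(w)\in\ZZ_{\ge 0}^d$ because $w$ is a lattice point of $P$. Distinct vertices give distinct vectors $c(w)$. Therefore
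\begin{equation}
\label{eq-sum}
\sum_w 2^{-|c(w)|}\le \Bigl(\sum_{n\ge 0}2^{-n}\Bigr)^d=2^d .
\end{equation}

Note that $\langle\xi_0,x-w\rangle=d-|c(w)|$. So for $\xi\in\sigma_w$ the equality \eqref{eq-a-linear} gives
\[
a_x(\xi-\xi_0)\ \ge\ \langle \xi-\xi_0,\,x-w\rangle\ =\ a_x(\xi)+|c(w)|-d .
\]
By translation invariance of the measure,
\[
\int_{N_\RR}2^{-a_x(\xi)}\,d\xi=\int_{N_\RR}2^{-a_x(\xi-\xi_0)}\,d\xi
\le 2^d\sum_w 2^{-|c(w)|}\int_{\sigma_w}2^{-a_x(\xi)}\,d\xi .
\]
Applying \eqref{eq-integral} with $t=\log 2$ to both sides, we obtain
\begin{equation}
\label{eq-Phi}
\Phi(a_x)\le 2^d\sum_w 2^{-|c(w)|}\,\Vol\bigl(\sigma_w\cap\{a_x\le 1\}\bigr).
\end{equation}

The function $a_x$ is linear on $\sigma_w$, and $a_x(v_F)=\ell_F(x)\ge 1$. Hence
\[
\sigma_w\cap\{a_x\le 1\}=\conv\bigl(\{0\}\cup\{v_F/\ell_F(x)\mid F\ni w\}\bigr)
\]
is contained in $\conv(\{0\}\cup\{v_F\mid F\ni w\})$. Its normalized volume is thus at most $\mu$. Now the assertion follows from \eqref{eq-sum} and \eqref{eq-Phi}.
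\end{proof}

\section{Construction of a symmetric body}
A given interior lattice point $y$ can be far from the vertices of $P^{(1)}$. To apply Proposition \ref{prop-polar} we select a vertex by means of a barycenter. This choice is modelled on the special facets of Fano polytopes \cite{Casagrande}, \cite{Obro}.

\begin{lemma}
\label{lemma-choice}
For every $y\in P^{(1)}$ there is a vertex $x$ of $P^{(1)}$ such that
\[
\Phi(a_x+a_y)\ge 2^{-d}\,\Phi(a_y).
\]
\end{lemma}

\begin{proof}
Let $b\in N_\RR$ be the barycenter of the probability measure proportional to $e^{-2a_y(\xi)}d\xi$. Take a vertex $x$ of $P^{(1)}$ at which the linear function $\langle b,\cdot\rangle$ attains its minimum. Then $\langle b,x-y\rangle\le 0$. By \eqref{eq-a} and Jensen's inequality,
\[
\Phi(a_x+a_y)=\int e^{-\langle\xi,x-y\rangle}e^{-2a_y(\xi)}\,d\xi
\ \ge\ e^{-\langle b,x-y\rangle}\,\Phi(2a_y)\ \ge\ 2^{-d}\,\Phi(a_y).
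\qedhere
\]
\end{proof}

\begin{proposition}
\label{prop-body}
For every $y\in P^{(1)}$ there is a convex body $R\subset M_\RR$ with $R=-R$ such that
\begin{enumerate}
\item\label{body-in}
$y+R\subset P$;
\item\label{body-free}
$\Int(R)\cap M=\{0\}$;
\item\label{body-vol}
$\vol(R)\ge (\pi/16)^d/\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $x$ as in Lemma \ref{lemma-choice}, and put $h:=a_x\ominus a_y$ and $\nu:=h\ominus h$. By Lemmas \ref{lemma-RS} and \ref{lemma-choice} and Proposition \ref{prop-polar},
\[
\Phi(\nu)\le 2^d\,\Phi(h)\le 2^d\,\frac{\Phi(a_x)\,\Phi(a_y)}{\Phi(a_x+a_y)}\le 4^d\,\Phi(a_x)\le 16^d\mu .
\]
The gauge $\nu$ is a norm. Let $D$ be its unit ball and let $R:=D^\circ$. Since $d!\vol(D)=\Phi(\nu)$, Theorem \ref{th-Kuperberg} gives \ref{body-vol}.

By \eqref{eq-ominus} we have $\nu(\xi)\le h(\xi)\le a_x(\xi)$ and $\nu(\xi)\le h(-\xi)\le a_y(\xi)$. Hence for every $r\in R$ and every facet $F$,
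\[
|\langle v_F,r\rangle|\le \nu(v_F)\le\min\{\ell_F(x),\,\ell_F(y)\}.
\]
In particular, $\ell_F(y+r)\ge 0$. This proves \ref{body-in}.

There are $d$ facets $F_i$ with linearly independent normals and $\ell_{F_i}(x)=1$. If $r\in\Int(R)\cap M$, then the integers $\langle v_{F_i},r\rangle$ have absolute value less than one. So they all vanish and $r=0$. This proves \ref{body-free}.
\end{proof}

\section{Deep lattice points}
In this section we assume that $k:=|I_l(P)|\ge 1$, and we put
\[
K:=P-P,\qquad E:=3(d+1)^2\,11^d\mu .
\]

\begin{proposition}
\label{prop-deep}
Let $V\subset M_\RR$ be a linear subspace of codimension $j$ spanned by lattice vectors. Then there is a point $z\in lM+V$ such that
\[
z+\frac{1}{E\,l^j}\,K\subset P .
\]
\end{proposition}

\begin{proof}
Fix $y\in I_l(P)$, and let $R$ be as in Proposition \ref{prop-body}. Put $\varepsilon:=d/(d+1)$ and $U:=\frac{\varepsilon}{2}\Int(R)$. The set $U-U$ contains no nonzero point of $M$, so $U$ maps injectively to the torus $M_\RR/M$. We equip all tori with the Haar probability measure. The image of $U$ has measure
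\[
\beta:=\Bigl(\frac{\varepsilon}{2}\Bigr)^d\vol(R)\ \ge\ \frac{\varepsilon^d}{\mu}\Bigl(\frac{\pi}{32}\Bigr)^d\ >\ \frac{1}{3\cdot 11^d\mu}.
\]
Here we used that $\varepsilon^d>1/3$ and $32/\pi<11$.

The image of $U$ in the quotient torus $M_\RR/(M+V)$ has measure at least $\beta$. This torus is covered with degree $l^j$ by
\[
T:=M_\RR/(lM+V).
\]
Hence the image $\bar U$ of $U$ in $T$ has measure at least $\beta/l^j$.

Let $g$ be the centroid of $P$, and put
\[
J:=\lfloor l^j/\beta\rfloor,\qquad \tau:=\frac{d+1}{E\,l^j}.
\]
Then $J\ge 1$ and $J\tau<1/(d+1)=1-\varepsilon$. Since $(J+1)\beta/l^j>1$, the translates of $\bar U$ by the vectors $i\tau(g-y)$, $0\le i\le J$, cannot be pairwise disjoint. So there are $\theta\in[\tau,\,1-\varepsilon]$ and $r\in R$ such that $\theta(g-y)+\varepsilon r\in lM+V$. Put
\[
z:=y+\theta(g-y)+\varepsilon r .
\]
Then $z\in lM+V$ and
\[
z=\tau g+\bigl[(\theta-\tau)g+\varepsilon(y+r)+(1-\theta-\varepsilon)y\bigr].
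\]
The points $g$, $y+r$ and $y$ lie in $P$. Their coefficients in the bracket are nonnegative and have sum $1-\tau$. Thus $z=\tau g+(1-\tau)p$ for some $p\in P$. By \eqref{eq-centroid},
\[
z+\frac{\tau}{d+1}\,K\ \subset\ z+\tau(P-g)\ =\ \tau P+(1-\tau)p\ \subset\ P .
\qedhere
\]
\end{proof}

\begin{case}
\textbf{Proof of \ref{main-ca} of Theorem \ref{main}.}
Apply Proposition \ref{prop-deep} with $V=0$. We get a point $z\in lM$ with $z+(El^d)^{-1}K\subset P$. In particular, $z\in I_l(P)$. Let $F$ be a facet, let $p'\in F$, and let $p\in P$. The point $z+(p'-p)/(El^d)$ lies in $P$, so $\ell_F(z)\ge \ell_F(p)/(El^d)$. By \eqref{eq-ca} we have $\ca(P,z)+1\le El^d$. \qed
\end{case}

\begin{case}
Let $\lambda_1\le\dots\le\lambda_d$ be as in \ref{classical}. Choose linearly independent vectors $m_1,\dots,m_d\in lM$ with $m_h\in\lambda_hK$. Put $E_i:=E\,l^{d-i}$, so that $E_1\ge\dots\ge E_d$.
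\end{case}

\begin{lemma}
\label{lemma-count}
If $dE_i\lambda_i\le 1$, then $(\lambda_1\cdots\lambda_i)^{-1}\le k\,(dE_i)^i$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop-deep} to the span of $m_1,\dots,m_i$. We get a point
\[
z=z_0+s_1m_1+\dots+s_im_i,\qquad z_0\in lM,\quad s_h\in\RR,
\]
such that $z+E_i^{-1}K\subset P$. For $h\le i$ put $b_h:=(dE_i\lambda_h)^{-1}$. By our assumption $b_h\ge 1$. If $|t_h|<b_h$ for all $h\le i$, then $\sum|t_h|\lambda_h<1/E_i$. In this case $z+\sum t_hm_h$ is an interior point of $P$. It belongs to $lM$ whenever all the numbers $s_h+t_h$ are integers.

An open interval of length $2b_h$ contains at least $2b_h-1\ge b_h$ integers. Therefore $k\ge b_1\cdots b_i$, as required.
\end{proof}

\begin{case}
\textbf{Proof of \ref{main-vol} of Theorem \ref{main}.}
Let $i$ be the largest index with $dE_i\lambda_i\le 1$. If there is no such index, put $i=0$. By Lemma \ref{lemma-count} (or, for $i=0$, because $k\ge1$),
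\[
(\lambda_1\cdots\lambda_i)^{-1}\le k\prod_{h\le i}dE_h .
\]
For $h>i$ we have $\lambda_h^{-1}<dE_h$. Hence
\[
(\lambda_1\cdots\lambda_d)^{-1}\le k\prod_{h=1}^d dE_h=k\,(dE)^d\,l^{d(d-1)/2}.
\]
Combining this with \eqref{eq-Minkowski} and $d!\le d^d$, we obtain
\[
\Vol(P)\le k\,(d^2E)^d\,l^{d(d+1)/2}.
\]
It remains to note that
\[
d^2E/\mu=3d^2(d+1)^2\,11^d\le 32^{d+1}.
\]
Indeed, for $d=1,2,3$ the left hand side equals $132$, $13068$ and $574992$. When $d\ge 3$ is replaced by $d+1$, it is multiplied by $11(1+2/d)^2<32$. \qed
\end{case}

\begin{remark}
\label{rem-Sylvester}
In Theorem \ref{main}\,\ref{main-ca} one cannot replace $\mu$ by $\mu^{1-\delta}$ with $\delta>0$, even if $11$ is replaced by a larger constant. Indeed, let $s_1=2$ and $s_{i+1}=s_1\cdots s_i+1$ be the Sylvester numbers, and let $t:=s_1\cdots s_d$. Consider the simplex $P=\conv(0,s_1e_1,\dots,s_de_d)$. Since $\sum 1/s_i=1-1/t$, its only interior lattice point is $y=(1,\dots,1)$. The primitive inner normals are $e_1,\dots,e_d$ and $-(t/s_1,\dots,t/s_d)$. So $\mu(P)=t/2$, while $\ca(P,y)+1=t$ by \eqref{eq-ca}. The number $t$ is doubly exponential in $d$.
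\end{remark}

\section{Towers of projective bundles}
The polytopes below correspond to iterated projective bundles. Towers of this kind were used in \cite{Debarre} to construct Fano manifolds of large degree.

\begin{case}
\label{tower}
Fix $k,l\ge 1$ and positive integers $p_1,\dots,p_m$ with sum $d$ and $p_m=1$. Put
\[
q_j:=l+p_j-1\quad (j<m),\qquad q_m:=kl,\qquad Q_j:=q_1\cdots q_j .
\]
Divide the coordinates of $\RR^d$ into blocks $u_j=(u_{j,1},\dots,u_{j,p_j})$, $1\le j\le m$, and set $u_{0,1}:=1$. Let $\tilde P\subset\RR^d$ be given by the inequalities
\begin{equation}
\label{eq-tower}
u_{j,i}\ge 0,\qquad u_{j,1}+\dots+u_{j,p_j}\le 1+q_j\,u_{j-1,1}.
\end{equation}
Finally, put $P:=\tilde P-(1,\dots,1)$.
\end{case}

\begin{proposition}
\label{prop-tower}
In the above notation, $P$ is a smooth lattice polytope with $|I_l(P)|=k$, and
\[
\Vol(P)\ge Q_1^{p_1}\cdots Q_m^{p_m}.
\]
If $k=1$, then $I_l(P)=\{0\}$, $\ca(P,0)+1\ge Q_m$, and $\ell_F(0)\in\{1,l\}$ for every facet $F$.
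\end{proposition}

\begin{proof}
By induction on $j$, all coordinates are bounded on $\tilde P$. The polytope $\tilde P$ contains the origin and the $d$ points
\[
(Q_1e_1,\ \dots,\ Q_{j-1}e_1,\ Q_je_i,\ 0,\ \dots,\ 0),\qquad 1\le j\le m,\quad 1\le i\le p_j,
\]
written block by block. These $d$ points form a triangular matrix with determinant $\prod Q_j^{p_j}$. This proves that $\dim P=d$ and gives the bound for the volume.

On $\tilde P$ we have $1+q_ju_{j-1,1}\ge 1$. So at any point of $\tilde P$ at most $p_j$ of the $p_j+1$ inequalities of the $j$-th block are equalities. At a vertex there are therefore exactly $p_j$ equalities in each block. Their normals form a block triangular integer matrix with unimodular diagonal blocks. Hence the vertex is a lattice point and its normal cone is unimodular.

The set $I_l(P)$ corresponds to the interior lattice points of $\tilde P$ all of whose coordinates are congruent to $1$ modulo $l$. Take such a point, and suppose that $u_{j-1,1}=1$ for some $j<m$. The sum of the coordinates of $u_j$ is at least $p_j$, congruent to $p_j$ modulo $l$, and less than $1+q_j=p_j+l$. Thus $u_j=(1,\dots,1)$. By induction this holds for all $j<m$. The remaining condition $0<u_{m,1}<kl+1$ leaves exactly $k$ values for the last coordinate, and each of them gives an interior point.

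Now let $k=1$. The coordinate $u_{m,1}$ is nonnegative on $\tilde P$, equals $1$ at $(1,\dots,1)$, and attains the value $Q_m$. Hence $\ca(P,0)+1\ge Q_m$. At the point $(1,\dots,1)$ the two sides of the inequalities \eqref{eq-tower} differ by $1$ and by $1+q_j-p_j=l$, respectively.
\end{proof}

\begin{case}
\label{proof-examples}
\textbf{Proof of \ref{main-ex-l} and \ref{main-ex-1} of Theorem \ref{main}.}
For \ref{main-ex-l} take $p_1=\dots=p_d=1$. Then $Q_j=l^j$ for $j<d$ and $Q_d=kl^d$, so the assertion follows from Proposition \ref{prop-tower}.

For \ref{main-ex-1} take $l=1$ and write $d=3n+r$ with $r\in\{1,2,3\}$. Use $n$ blocks of size $3$ followed by $r$ blocks of size $1$. Then $Q_j=3^j$ for $j\le n$, $Q_j=3^n$ for $n<j<m$, and $Q_m=k\,3^n$. Hence $\Vol(P)\ge k\,3^\gamma$, where
\[
\gamma=\frac{3n(n+1)}{2}+nr=\frac{d^2+3d-r^2-3r}{6}\ \ge\ \frac{d^2}{6}
\]
for $d\ge 6$. For $k=1$ we also get $\ca(P,0)+1\ge 3^n\ge 3^{d/3-1}$. \qed
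\end{case}

\begin{case}
\textbf{Proof of Corollary \ref{cor-Fano}.}
Write $B=\sum b_iD_i$, where the $D_i$ are all the invariant prime divisors, and let $v_i\in N$ be the corresponding primitive vectors. The divisor $L:=-l(K_X+B)=\sum l(1-b_i)D_i$ is ample and Cartier. Its polytope
\[
P=\{x\in M_\RR\mid \langle v_i,x\rangle\ge -l(1-b_i)\ \text{for all } i\}
\]
is a smooth lattice polytope containing $0$ in its interior. If $u\in M$ and $lu\in\Int(P)$, then $\langle v_i,u\rangle>-1$, so $\langle v_i,u\rangle\ge 0$ for all $i$. Since $X$ is complete, $u=0$. Thus $|I_l(P)|=1$, and the upper bound follows from Theorem \ref{main}\,\ref{main-vol} after division by $l^d$.

Conversely, let $P$ be one of the polytopes of \ref{proof-examples} with $k=1$, and let $X$ be its toric variety. Put $B:=\sum_F(1-\ell_F(0)/l)D_F$. By Proposition \ref{prop-tower} the coefficients of $B$ are $0$ or $1-1/l$, and $P$ is the polytope of the ample divisor $-l(K_X+B)$. The first series gives $(-(K_X+B))^d\ge l^{d(d-1)/2}$. In the second series $l=1$ and $B=0$, so $X$ is a toric Fano manifold of degree at least $3^{d^2/6}$. \qed
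\end{case}

\end{document}
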